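# A short elementary proof of Khukhro's $p$-length theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khukhro proved that if a finite $p$-soluble group has an automorphism of order $p^n$ with at most $m$ fixed points on every invariant elementary abelian $p'$-section, then its $p$-length is bounded in terms of $p^n$ and $m$. His proof relies on Hall–Higman-type theorems, including Hartley's theorems for the primes 2 and 3. We give a short proof from textbook facts that treats all primes alike. It gives an explicit bound that is linear in $n$ and doubly logarithmic in $m$.

## 1. Introduction

All groups are finite, and $l_p(G)$ denotes the $p$-length of a $p$-soluble group $G$. Elementary abelian groups are regarded as vector spaces over their prime fields.

**Theorem.** *Let $G$ be a $p$-soluble group with an automorphism $\varphi$ of order $p^n$. Let $k\ge 0$ be an integer such that $\dim C_V(\varphi)<p^k$ for every $\varphi$-invariant elementary abelian $p'$-section $V$ of $G$. Then*
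$$l_p(G)\le 3(k+1)(n+1)+1 .$$

If $|C_V(\varphi)|\le m$, then $\dim C_V(\varphi)\le\log_2m$. Taking the least $k\ge0$ with $p^k>\log_2 m$ therefore gives Khukhro's theorem [11, Theorem 1.1] in full.

### Previous work

The fixed-point-free case is part of a problem of Thompson, and was settled by Rae [13] and Hartley and Rae [9]. For general $m$, the only earlier proof I know is Khukhro's. The recent bounds of Güloğlu and Ercan [4] have a different hypothesis: they count trivial factors in an entire composition series.

Khukhro's proof has three steps.

1. For a suitable Sylow $p$-subgroup $P$, he bounds the derived length of $[P,\varphi^{p^{n-1}}]$. This uses a free-module lemma, the Deuring–Noether theorem, a maximal abelian normal subgroup and Kaluzhnin's theorem.
2. He quotes Hartley's refinement [6] of the Hall–Higman theorems [5]. It places an abelian normal subgroup of a Sylow $p$-subgroup within the first one, two or three $p$-layers of the group, according as $p>3$, $p=3$ or $p=2$. This is the deep step.
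3. He inducts on $n$, with a separate argument for $n=0$.

### What is new

We keep Khukhro's induction and replace both of its inputs.

The main simplification is in step 2. A computation with one commutator shows that any two abelian normal subgroups of a Sylow $p$-subgroup commute modulo $O_{p',p}(G)$ (Lemma 1). Applying this twice gives the three-layer bound for every prime (Lemma 2), which for $p=2$ is exactly Hartley's bound. We need no theorem on minimal polynomials, no extraspecial groups and no case distinction between primes.

Step 1 and the case $n=0$ are replaced by one observation about induced modules (Lemma 3). This also gives the explicit bound, and it needs only the dimensions of the fixed spaces to be bounded, rather than their orders.

Lemma 3 combines the idea of Taketa's argument for monomial groups (see [10, Chapter 5]) with the familiar count of fixed vectors along a regular orbit, which is also used in [11]. Studying quadratic action through coprime centralizers is a standard method (see [12, Chapter 9]). I have not seen Lemma 1, or its use in Lemma 2, elsewhere. However, I know [6] only through the statements quoted in [11], so I claim no priority for Lemma 1 itself.

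## 2. Notation and textbook facts

Define $P_i=P_i(G)$ by $P_0=1$ and $P_{i+1}/P_i=O_{p',p}(G/P_i)$. Then $P_i(G/P_j)=P_{i+j}/P_j$, and $O_p(G/P_i)=1$ for $i\ge1$. A $p$-soluble group $G$ has $l_p(G)\le i$ exactly when $G/P_i$ is a $p'$-group.

Modules are finite-dimensional right modules, and $R^{(d)}$ is the $d$th derived subgroup of $R$. Besides Sylow's and Maschke's theorems and the Frattini argument, the proof uses only the following facts.

**(A)** Let $G$ be $p$-soluble. If $O_p(G)=1$, then $O_{p'}(G)$ contains its centralizer. If $O_{p'}(G)=1$ and $P=O_p(G)$, then $G/P$ acts faithfully on $P/\Phi(P)$. See [2, §6.3].

**(B)** Let a $p$-group $S$ act on a $p'$-group $Q$. For each prime $q$ there is an $S$-invariant Sylow $q$-subgroup $Q_q$ of $Q$, and an element of $S$ acting trivially on $Q_q/\Phi(Q_q)$ acts trivially on $Q_q$. If $S\cong C_p\times C_p$, then $Q=\langle C_Q(x):1\ne x\in S\rangle$. See [2, §§5.1, 6.2].

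**(C)** Over an algebraically closed field of characteristic different from $p$, every irreducible module for a $p$-group is induced from a one-dimensional module for a subgroup. See [1, §52].

**(D)** In characteristic $p$, a linear transformation that acts trivially on all factors of a chain of subspaces $W\ge\dots\ge0$ is unipotent, and so has $p$-power order.

## 3. Three lemmas

**Lemma 1.** *Let $S$ be a Sylow $p$-subgroup of a $p$-soluble group $G$, and let $A$ and $B$ be abelian normal subgroups of $S$. Then $[A,B]\le P_1(G)$.*

*Proof.* We may assume that $O_{p'}(G)=1$. Put $P=O_p(G)$ and $W=P/\Phi(P)$. Since $[P,A]\le A$ and $[P,B]\le B$, we have
$$[W,A,A]=[W,B,B]=0. \tag{1}$$
Now replace $G$, $A$, $B$ by their images in $G/P$, and put $Q=O_{p'}(G)$. By (A), $G$ is faithful on $W$ and $C_G(Q)\le Q$. We must show that $[A,B]=1$.

Suppose that $c=[a,b]\neq1$, where $a\in A$ and $b\in B$. Then $c\in A\cap B$. By (1), every $x\in A$ satisfies $x^p-1=(x-1)^p=0$ on $W$, so $A$ is elementary abelian. As $b$ commutes with $c$ but not with $a$, we have $\langle a,c\rangle\cong C_p\times C_p$. By (B), $Q$ is generated by $C_Q(c)$ and the subgroups $C_Q(x)$ with $x\in a\langle c\rangle$.

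Fix such an $x$, and note that $x^b=xc$. We claim that $c$ acts trivially on each factor of the chain
$$W\ \ge\ C_W(x)\ \ge\ [W,x]\ \ge\ 0 .$$
The middle inclusion, and the claim for the top and bottom factors, follow from (1) because $x,c\in A$. For the middle factor, let $w\in C_W(x)$. Then
$$w(c-1)=w(xc-1)=wb^{-1}(x-1)b .$$
Since $c,b\in B$, this vector is fixed by $b$, again by (1). Hence it equals $wb^{-1}(x-1)$, which lies in $[W,x]$. This proves the claim.

Every $y\in C_Q(x)$ preserves the chain, so $[y,c]$ also acts trivially on its factors. By (D), $[y,c]$ is a $p$-element. It lies in $Q$, so it is trivial. Thus $c$ centralizes each $C_Q(x)$, and hence all of $Q$. This contradicts $C_G(Q)\le Q$. ∎

**Lemma 2.** *Let $S$ be a Sylow $p$-subgroup of a $p$-soluble group $G$. If $A\trianglelefteq S$ and $A^{(d)}=1$, then $A\le P_{3d}(G)$.*

*Proof.* It suffices to treat $d=1$. The general case follows by applying that case to $A^{(d-1)}$ and using induction in $G/P_3$. So let $A$ be abelian, and put
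$$T=S\cap P_3,\qquad N=N_G(T)\ge S,\qquad B=\langle (A\cap T)^g: g\in N\rangle\trianglelefteq N .$$
The groups $(A\cap T)^g$ are abelian normal subgroups of $T$, which is a Sylow $p$-subgroup of $P_3$. By Lemma 1 applied to $P_3$, they commute modulo $O_{p',p}(P_3)=P_1$. So $B$ is abelian modulo $P_1$. Lemma 1 applied to $G/P_1$ now gives the first of the inclusions
$$[B,A]\le P_2,\qquad [T,A]\le A\cap T\le B. \tag{2}$$
The second holds because $A$ and $T$ are normal in $S$.

Let $L/P_2=O_{p'}(G/P_2)$, and let $W$ be the Frattini quotient of the $p$-group $P_3/L=TL/L$. By (A), $W$ is a faithful module for $G/P_3$. The image $U$ of $B$ in $W$ is a submodule, since $G=P_3N$ by the Frattini argument.

By (D), the elements of $G/P_3$ acting trivially on both $U$ and $W/U$ form a normal $p$-subgroup. By (2), this subgroup contains the image of $A$. Since $O_p(G/P_3)=1$, we conclude that $A\le P_3$. ∎

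**Lemma 3.** *Let $S$ be a $p$-group and let $\varphi\in S$. If $\varphi\ne1$, let $R$ be the normal closure in $S$ of the subgroup of order $p$ of $\langle\varphi\rangle$. If $\varphi=1$, let $R=S$. Suppose that $V$ is an $S$-module in characteristic different from $p$ with $\dim C_V(\varphi)<p^k$. Then $R^{(k+1)}$ acts trivially on $V$.*

*Proof.* Extending scalars does not change $\dim C_V(\varphi)$. By Maschke's theorem we may therefore assume that $V$ is irreducible over an algebraically closed field. By (C), $V$ is induced from a one-dimensional module $U_0$ for a subgroup $S_0$. Choose a chain
$$S_0\triangleleft S_1\triangleleft\dots\triangleleft S_e=S$$
with factors of order $p$, and put $S_i=S$ for $i>e$.

We claim that $R\le S_k$. This is clear if $k\ge e$. Otherwise, $V$ is induced from an $S_k$-submodule $U$ of dimension $p^k$. Suppose that some $S$-conjugate $\psi$ of $\varphi$ satisfies $\langle\psi\rangle\cap S_k=1$. Then the sum of the subspaces $Ug$, for $g\in\langle\psi\rangle$, is direct. So $u\mapsto\sum_{g\in\langle\psi\rangle}ug$ embeds $U$ in $C_V(\psi)$, contrary to $\dim C_V(\psi)<p^k$. Hence $\varphi\neq1$, and $S_k$ contains the subgroup of order $p$ of every conjugate of $\langle\varphi\rangle$. This proves the claim.

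Since $S_{i+1}'\le S_i$ for all $i$, we obtain $R^{(k+1)}\le S_0'$. Thus $R^{(k+1)}$ acts trivially on $U_0$. Being normal in $S$, it acts trivially on all translates of $U_0$, and these span $V$. ∎

## 4. Proof of the Theorem

The hypothesis on fixed spaces passes to the semidirect product $G\langle\varphi\rangle$. Indeed, any $\varphi$-invariant $p'$-section $X/Y$ of that group is $\varphi$-isomorphic to $(X\cap G)/(Y\cap G)$. So we may assume that $\varphi$ is an element of $G$, acting by conjugation. The hypothesis then passes to all quotients of $G$, and factoring out $O_p(G)$ lowers the $p$-length by at most 1.

Put $t=3(k+1)$. It now suffices to prove the following statement, which we do by induction on $n$.

> If $O_p(G)=1$, and $\varphi\in G$ has order dividing $p^n$ and satisfies the hypothesis on fixed spaces, then $l_p(G)\le t(n+1)$.

Choose a Sylow $p$-subgroup $S$ containing $\varphi$, and define $R\trianglelefteq S$ as in Lemma 3. Let $Q=O_{p'}(G)$. For each prime $q$ dividing $|Q|$, choose an $S$-invariant Sylow $q$-subgroup $Q_q$ of $Q$.

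By Lemma 3, $R^{(k+1)}$ acts trivially on each $Q_q/\Phi(Q_q)$. By (B), it centralizes each $Q_q$, and hence $Q$. So $R^{(k+1)}=1$ by (A), and Lemma 2 gives $R\le P_t$.

If $\varphi=1$, then $S=R\le P_t$, so $l_p(G)\le t$. Otherwise $n\ge1$, and the image of $\varphi$ in $G/P_t$ has order dividing $p^{n-1}$. Since $O_p(G/P_t)=1$, induction gives
$$l_p(G)\le t+l_p(G/P_t)\le t+tn. \qquad ∎$$

## 5. Supplement: the results on Fitting height

The proof of the Theorem is complete. Lemmas 2 and 3 also remove the Hall–Higman–Hartley theorem from Khukhro's deductions of his two results on the Fitting height $h(G)$. We follow those deductions and quote the same three further results as he does. None of them was used above.

* **Thompson [14].** If a soluble group $H$ has an automorphism $\alpha$ of coprime order, then $h(H)$ is bounded in terms of $|\alpha|$ and $h(C_H(\alpha))$.
* **Hartley–Turau [3].** If a soluble group $H$ has an automorphism $\alpha$ of prime-power order, then $h(H)$ is bounded in terms of $|\alpha|$ and $|C_H(\alpha)|$.
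* **Hartley [7].** For any automorphism $\alpha$ of a group $H$, the index of the soluble radical of $H$ is bounded in terms of $|\alpha|$ and $|C_H(\alpha)|$. This depends on the classification of finite simple groups.

**Corollary 4** ([11, Corollary 1.3]). *Let $G$ be soluble, with an automorphism $\varphi$ of order $p^n$ that has at most $m$ fixed points on every $\varphi$-invariant elementary abelian $p'$-section. Then $h(G)$ is bounded in terms of $p^n$ and $m$.*

*Proof.* By the Theorem, it suffices to bound $h(H)$ for each $p'$-factor $H$ of the upper $p$-series. Every chief factor of $C=C_H(\varphi)$ has order at most $m$. The Fitting subgroup $F(C)$ is the intersection of the centralizers of these factors, so $C/F(C)$ embeds in a direct product of soluble groups of order at most $m!$. Hence $h(C)$ is bounded, and Thompson's theorem applies. ∎

**Corollary 5** (Hartley [8]; Khukhro [11, Theorem 1.4]). *If a group $G$ has an automorphism $\varphi$ of order $p^aq^b$, where $p,q$ are primes, then $G$ has a soluble subgroup whose index and Fitting height are bounded in terms of $|\varphi|$ and $|C_G(\varphi)|$.*

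*Proof.* We may take $p\ne q$, and by [7] we may assume that $G$ is soluble. Passing to the semidirect product, it suffices to bound $h(G)$ in terms of $c$ when $\varphi\in G$ and $|C_G(\varphi)|\le c$. This inequality is inherited by quotients and implies $|\varphi|\le c$. We fix $c$ and use induction on $|\varphi|$. Let $\varphi_p$ and $\varphi_q$ be the $p$-part and $q$-part of $\varphi$.

Let $H$ be a normal $q'$-subgroup of a quotient of $G$. Then $h(C_H(\varphi_q))$ is bounded by the Hartley–Turau theorem, so $h(H)$ is bounded by Thompson's theorem. The same holds for normal $p'$-subgroups of quotients. In particular, $h(O_{q',q}(G))$ is bounded.

By (A), $\bar G=G/O_{q',q}(G)$ acts faithfully on the Frattini quotient $V$ of $O_{q',q}(G)/O_{q'}(G)$. The Jordan blocks of $\varphi_q$ on $C_V(\varphi_p)$ have size at most $|\varphi_q|$, so
$$\dim C_V(\varphi_p)\le |\varphi_q|\dim C_V(\varphi)\le c\log_2c .$$
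Take the least $k\ge 0$ with $p^k>c\log_2c$, and put $K=P_{3(k+1)}(\bar G)$. By the previous paragraph, $h(K)$ is bounded.

Apply Lemmas 3 and 2 to the image of $\varphi_p$ in $\bar G$. Either $\bar G/K$ is a $p'$-group, or the image of $\varphi$ in $\bar G/K$ has order less than $|\varphi|$. So $h(\bar G/K)$ is bounded, by the bound for $p'$-subgroups in the first case and by induction in the second. ∎
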